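\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Ms}{M^\star}
\newcommand{\PO}{\mathcal P_\Omega}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}{\lessapprox}
\newcommand{\one}{\mathbf 1\mathbf 1^\top}

\title{\bf Matrix Completion at the Fisher Information Bound\\ under Unknown Heavy-tailed Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact asymptotic cost of heavy-tailed noise in matrix completion. Each entry of a $\mu$-incoherent $n\times n$ matrix of rank $r$ is observed with probability $p$, with i.i.d.\ noise from an unknown law $F$. This law is either centered with finite variance, or symmetric with no moment assumption at all. We construct a polynomial-time estimator with squared Frobenius risk at most $(1/I_F+o(1))\,2nr/p$, where $I_F$ is the Fisher information of $F$. This is the minimax risk, constant included, even for estimators that know $F$. If $I_F<\infty$, the estimator also gives asymptotically exact confidence intervals for individual entries, with the Cram\'er--Rao variance. Up to logarithmic factors, we need $\mu rn$ observations and a smallest singular value above $s\sqrt{n/p}$, where $s$ is a truncated standard deviation of the noise. The factor $s$ can be dropped if the variance is finite or if there are $(\mu r)^2n$ observations. The condition number may be any power of $n$. The proof rests on a bounded, data-driven transformation of the residuals that has essentially no truncation bias, and on a high-order correction of the estimated score.
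\end{abstract}

\section{Introduction}

Ratings, asset returns and gene expression levels often form large, incomplete tables with low-rank structure and with errors far from Gaussian. The standard model has a rank-$r$ matrix $\Ms\in\mathbb R^{n\times n}$ and observations
\begin{equation}\label{eq:model}
M_{ij}=\Ms_{ij}+\eps_{ij},\qquad (i,j)\in\Omega,
\end{equation}
where $\Omega$ contains each position independently with probability $p$.

Wang and Fan \cite{WF} showed that gradient descent on an adaptive Huber loss attains squared Frobenius error $O(\sigma^2nr/p)$ when the noise has variance at most $\sigma^2$. In this sense heavy tails are no worse than Gaussian tails. The variance, however, is a poor measure of heavy-tailed noise. It is infinite for the Cauchy law, although estimating a standard Cauchy location takes only twice as many samples as estimating a standard Gaussian one. For a location parameter the right measure is the inverse Fisher information, and it can be attained without knowing the noise law \cite{Stone,Bickel}. We prove the same for matrix completion, where there are about $2nr$ parameters and possibly only polylogarithmically many observations per parameter.

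\subsection{Comparison with prior theory}

\paragraph{What prior work leaves open.}
Existing guarantees for heavy-tailed completion \cite{Minsker,EvdG,FWZ,Shen,WF} bound the error up to unspecified constants and do not give its distribution. Wang and Fan single out inference under heavy tails as a long-standing open problem. They also ask for better dependence on the rank and on the condition number $\kappa$. Exact constants and confidence intervals are available for light-tailed noise \cite{CFMY,XY}. Those constants involve the variance, so they are optimal only for Gaussian noise. This leaves three questions.
\begin{enumerate}
\item \emph{What is the exact risk of matrix completion under a given heavy-tailed law?}
\item \emph{Can it be attained in polynomial time, with valid confidence intervals, when the law is unknown?}
\item \emph{Is this possible with nearly as few observations as noiseless completion requires?}
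\end{enumerate}

\paragraph{Our contribution.}
We show that the risk is asymptotically $2nr/(pI_F)$, and we answer the other two questions affirmatively. Table~\ref{tab} compares the conditions. Our theory assumes identically distributed noise, whereas \cite{WF} allows heteroskedasticity, and our logarithmic factors are larger.

\begin{table}[h]
\centering\small
\caption{Sufficient conditions and conclusions. Logarithmic factors are omitted from the conditions, and $s$ is the truncated standard deviation in \eqref{eq:cond}.}\label{tab}
\medskip
\begin{tabular}{llcccc}
\toprule
 & Noise & $np$ & $\smin/\sqrt{n/p}$ & Squared error & Intervals\\
\midrule
\cite{CFMY} & Gaussian & $\kappa^8\mu^3r^3$ & $\sigma\kappa^4\sqrt{\mu r}$ & $2\sigma^2nr/p$ & yes\\
\cite{WF} & finite variance & $\kappa^6\mu^2r^4$ & $\sigma\kappa^2r\sqrt\mu$ & $O(\sigma^2nr/p)$ & no\\
This paper & finite variance & $\mu r$ & $1$ & $2nr/(pI_F)$ & yes\\
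This paper & any symmetric law & $\mu r$ & $s$ & $2nr/(pI_F)$ & yes\\
This paper & any symmetric law & $\mu^2r^2$ & $1$ & $2nr/(pI_F)$ & yes\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Paper organization and notation}

Section~\ref{sec:main} gives the estimator and the theorems, and Section~\ref{sec:prior} discusses earlier work. Section~\ref{sec:outline} derives the main theorem from seven lemmas, which are proved in the appendices. Section~\ref{sec:disc} lists open problems.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_\infty$ for the largest absolute entry, and $\|\cdot\|_{2,\infty}$ for the largest row norm. For a random vector, $\|x\|_{L^2}=(\E\|x\|^2)^{1/2}$. Submatrices are written $A_{RS}$, and $U_S$ consists of the rows of $U$ in $S$. Vectors and matrices indexed by subsets of $[n]$ are padded with zeros when needed. The operator $\PO$ sets the entries outside $\Omega$ to zero. Scalar functions act entrywise, and $\psi_\tau$ is the Huber score, which clips to $[-\tau,\tau]$.

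Throughout,
\[
L=\lceil\log n\rceil,\qquad \gamma=L^{-C_0},
\]
where $C_0$ is a sufficiently large absolute constant, and $n$ is sufficiently large. We write $a\lp b$ if $a\le L^Cb$ for an absolute constant $C$ that \emph{does not depend on $C_0$}. For example, $a\lp\sqrt\gamma\,b$ implies $a\le b/L$ once $C_0$ is large. The abbreviation w.h.p.\ means with probability $1-O(e^{-cL^2})$ for an absolute constant $c>0$. This is preserved by union bounds over polynomially many events.

\section{Efficient matrix completion and main results}\label{sec:main}

\subsection{Model and algorithm}

\paragraph{Model.}
Let $\Ms=U\Sigma V^\top$ be the compact SVD, with extreme singular values $\smin$ and $\smax$. The matrix is $\mu$-incoherent:
\[
\|U\|_{2,\infty}^2\le\nu,\qquad\|V\|_{2,\infty}^2\le\nu,\qquad\text{where }\nu=\mu r/n .
\]
The leverage scores are $\|U^\top e_i\|^2$ and $\|V^\top e_j\|^2$. Their sum is denoted by $w_{ij}$, so that $\sum_{i,j}w_{ij}=2nr$.

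\begin{assumption}\label{ass}
The entries of $E=(\eps_{ij})$ are independent of $\Omega$ and i.i.d.\ with a law $F$ that does not depend on $n$. One of the following holds:
\begin{enumerate}
\item[(a)] $F$ has mean zero and finite variance;
\item[(b)] $F$ is symmetric about zero.
\end{enumerate}
\end{assumption}

Some centering condition is needed to separate $\Ms$ from a shift of the noise. Case (a) permits arbitrary skewness. Case (b) permits arbitrary tails, including any fixed proportion of random symmetric outliers. Neither case requires a density. The Fisher information is
\begin{equation}\label{eq:fisher}
I_F=\sup_{g\in C_c^\infty}J(g)\in(0,\infty],\qquad J(g)=\E\big[2g'(\eps)-g(\eps)^2\big].
\end{equation}
It is finite exactly when $F$ has an absolutely continuous density $f$ with $\int f'^2/f<\infty$, and it then equals this integral \cite[Section 4.4]{Huber}. Put $\chi=-f'/(I_Ff)$ if $I_F<\infty$, and $\chi=0$ otherwise. In both cases $\E\chi(\eps)=0$ and $\E\chi(\eps)^2=1/I_F$.

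\paragraph{Algorithm.}
The inputs are the data, $p$, $r$, $\mu$, and which of (a) and (b) is assumed. Nothing else about $F$ is used.

Each entry is observed at most once, so we split the indices rather than the observations. Let $h=L^{-5}$. Place each index in $[n]$, independently, in at most one of $6L^4$ \emph{blocks}, with probability $h$ for each block. Divide the blocks into three equal groups, and run the procedure below once with each group.

A run maintains an active set $R$, initially $[n]$, and an estimate $X$ of $\Ms_{RR}$. Every step but the last takes some unused blocks and deletes them from $R$. It reads only observations whose row or column lies in those blocks. Hence \emph{the observations in $R\times R$ are independent of everything computed so far}. There are two subroutines.

\begin{itemize}
\item \emph{Linearizing score at scale $d\ge1$.} In case (a), let $\phi(z)=z$. In case (b), take a block $S$, and let $\hat\varphi(\omega)$ be the average of $\cos(\omega(M_{ab}-X_{ab}))$ over the observed entries in $S\times S$. Set
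\begin{equation}\label{eq:phi}
\phi(z)=\sum_{u=1}^La_u\frac{\sin(\omega_uz)}{\omega_u\,\hat\varphi(\omega_u)},\qquad
\omega_u=\frac{u}{L^2d},\qquad a_u=2(-1)^{u+1}\binom{2L}{L+u}\Big/\binom{2L}{L}.
\end{equation}

\item \emph{Chain.} This uses the output $\bar X$ of Stage 1. Put $Y=X+p^{-1}\PO\phi(M-X)$. Take $L$ blocks $S_1,\dots,S_L$, and let $K_t$ be the pseudo-inverse of the best rank-$r$ approximation of $\bar X_{S_tS_t}$. Return
\begin{equation}\label{eq:chain}
\check M=\big[\,Y-(I-YK_1)\cdots(I-YK_L)\,Y\,\big]_{RR}.
\end{equation}
When a step builds several chains, $R$ is the set left after all their blocks are deleted. The term $Y_{RR}$ cancels in \eqref{eq:chain}. Thus a chain with $S=\bigcup_tS_t$ reads only $(S\cup R)^2\setminus R^2$, and the chains of one step are independent given the past.
\end{itemize}

\noindent\textbf{Stage 1: spectral initialization.} Start with $X=0$ and $\rho=L^L$. While $\sigma_r(X)<\rho/\gamma$, and at most $L$ times, perform the following round. Compute $\phi$ at scale $\max(1,\nu\rho)$, and put
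\[
Y=X+p^{-1}\PO\psi_\tau\big(\phi(M-X)\big),\qquad\tau=p\gamma\rho .
\]
Take a block $S$. Let $K$ be the pseudo-inverse of $Y_{SS}$ after its singular values below $\sqrt\gamma\rho$ are discarded. Replace $X$ by $Y_{RS}KY_{SR}$ and $\rho$ by $\rho/L$. Call the final values $\bar X$ and $\bar\rho$.

\medskip\noindent\textbf{Stage 2: entrywise refinement.} Start with $d=\max(1,\nu\bar\rho)$, and perform the following round $L+1$ times. Compute $\phi$ at scale $d$, build $L^2$ chains, and take their entrywise median. Replace each row of the median by an $\ell_\infty$-nearest point of the Euclidean ball of radius $\sqrt\nu\bar\rho$ around the same row of $\bar X_{RR}$. This is the new $X$. Replace $d$ by $\max(1,\sqrt\gamma d)$.

\medskip\noindent\textbf{Stage 3: corrected score step.} Take a block $S$, and let $\hat\E$ average over the observed residuals $M_{ab}-X_{ab}$ in $S\times S$. Let $\hat g$ maximize $\hat\E[2g'-g^2]$ over the class $\mathcal T$ of real functions
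\[
z\mapsto\sum_{|u|\le L^2}c_ue^{\mathrm iuz/L}\qquad\text{with}\qquad\sum_u|c_u|\le L .
\]
Put $\hat I=\hat\E\hat g'$ and $g=\hat g/\hat I$. Compute $\phi$ at scale $1$, and build $L+2$ chains $\check M',\check M'',\check M^{(1)},\dots,\check M^{(L)}$. For observed $(a,b)\in R\times R$, define
\begin{equation}\label{eq:Phi}
\Phi_{ab}=\sum_{l=0}^L\frac{g^{(l)}(M_{ab}-X_{ab})}{l!}\prod_{u=1}^l\big(X_{ab}-\check M^{(u)}_{ab}\big).
\end{equation}
Let $\Gamma$ be the $R\times R$ matrix $p^{-1}\PO\Phi$ with its average entry subtracted from every entry. Let $K_0$ be the pseudo-inverse of the best rank-$r$ approximation of $\bar X_{RR}$. Return
\begin{equation}\label{eq:final}
\check M^{(1)}+\hat P\Gamma+\Gamma\hat Q,\qquad\text{where }\hat P=\check M'K_0,\quad\hat Q=K_0\check M'' .
\end{equation}

A run uses fewer than $2L^4$ blocks. It returns zero if an operation is undefined. Each pair $(i,j)$ remains active in at least one of the three runs. From the first such run we report $\hat I$, the number $\hat w_{ij}=\|\hat P^\top e_i\|^2+\|\hat Qe_j\|^2$, and the $(i,j)$ entry of \eqref{eq:final} clipped to $[-L^L,L^L]$. This last number is $\hat M_{ij}$. The procedure consists of SVDs, matrix products, medians and explicit convex problems, and it takes polynomially many arithmetic operations.

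\subsection{Theoretical guarantees}

We first state the result for bounded rank and incoherence, where the tails of $F$ do not enter the conditions.

\begin{theorem}\label{thm:simple}
Suppose that Assumption~\ref{ass} holds and $\mu r=O(1)$. Suppose also that
\[
np\ge\log^Cn,\qquad\sqrt{n/p}\,\log^Cn\le\smin\le\smax\le n^{C_1},
\]
where $C$ is a large absolute constant and $C_1$ is any fixed number. Then, uniformly in $i$ and $j$,
\begin{align}
\E\|\hat M-\Ms\|_{\rm F}^2&\le\Big(\frac1{I_F}+o(1)\Big)\frac{2nr}p,\label{eq:risk}\\
\E(\hat M_{ij}-\Ms_{ij})^2&\le\frac{w_{ij}}{pI_F}+o\Big(\frac{w_{ij}+r/n}{p}\Big).\label{eq:entry}
\end{align}
If $I_F<\infty$, then along any sequence of entries with $\liminf nw_{ij}/r>0$,
\begin{equation}\label{eq:clt}
\sqrt{\frac{p\hat I}{\hat w_{ij}}}\,\big(\hat M_{ij}-\Ms_{ij}\big)\xrightarrow{d}N(0,1),\qquad
\hat I\xrightarrow{\mathbb P}I_F,\qquad\frac{\hat w_{ij}}{w_{ij}}\xrightarrow{\mathbb P}1 .
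\end{equation}
\end{theorem}

\begin{itemize}
\item \textbf{Valid inference.} The interval $\hat M_{ij}\pm z_{1-\alpha/2}\,(\hat w_{ij}/(p\hat I))^{1/2}$ has asymptotic coverage $1-\alpha$. This holds even when the noise has no mean.

\item \textbf{Gain over the variance.} One always has $1/I_F\le\operatorname{Var}(\eps)$, and among nondegenerate laws equality holds only for Gaussians. For Student's $t_k$ law, $1/I_F=(k+3)/(k+1)$. For the laws $t_3$ and $t_{2.1}$ simulated in \cite{WF}, the variances $3$ and $21$ are replaced by $1.5$ and about $1.65$. For the Cauchy law the constant is $2$. For discrete laws $I_F=\infty$, and the risk is $o(nr/p)$.
\end{itemize}

For growing rank, define the truncated standard deviation
\[
s(t)=\big(1+\E\min(\eps^2,t^2)\big)^{1/2}.
\]
This function is nondecreasing, $s(t)/t$ is nonincreasing, and $s(t)\le1+t$. Also $s(\max(1,t))^2\le2s(t)^2$.

\begin{theorem}\label{thm:main}
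Suppose that Assumption~\ref{ass} holds and that, for some fixed $C_1$,
\begin{equation}\label{eq:cond}
np\ge\mu r\,L^{2C_0},\qquad\smin\ge L^{2C_0}\,s(\nu\smin)\sqrt{n/p},\qquad\smax\le n^{C_1}.
\end{equation}
Then all conclusions of Theorem~\ref{thm:simple} hold. The $o(\cdot)$ terms in \eqref{eq:risk} and \eqref{eq:entry} are uniform over all $p,r,\mu,\Ms$ satisfying \eqref{eq:cond}.
\end{theorem}

Order $\mu r\log n$ observations per row are necessary even without noise \cite{CT}, so the first condition is optimal up to logarithms. In the second condition, the truncation level $\nu\smin$ bounds the entries of a $\mu$-incoherent rank-$r$ matrix of norm $\smin$. Up to logarithms, this condition holds in each of the following cases.
\begin{itemize}
\item The variance is finite and $\smin\ge\sqrt{n/p}$. Here $s$ is bounded.
\item $F$ is any symmetric law, $np\ge(\mu r)^2$ and $\smin\ge\sqrt{n/p}$. This follows from $s(t)\le1+t$, and it gives Theorem~\ref{thm:simple}.
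\item $F$ is Cauchy and $\smin\ge\sqrt{n/p}+\mu r/p$. Here $s(t)^2=O(1+t)$.
\end{itemize}

The constants cannot be improved, even locally. Let $\mathcal N(\Ms)$ be the set of rank-$r$ matrices within spectral distance $\gamma\smin$ of $\Ms$ whose leverage scores differ from the corresponding scores $\ell$ of $\Ms$ by at most $\gamma(\ell+r/n)$.

\begin{theorem}\label{thm:lower}
Suppose that $I_F<\infty$ and that $\Ms$ satisfies \eqref{eq:cond}. Every estimator $T$, which may depend on $F$ and on the center $\Ms$, obeys
\[
\sup_{M'\in\mathcal N(\Ms)}\E_{M'}\|T-M'\|_{\rm F}^2\ge(1-o(1))\frac{2nr}{pI_F}.
\]
If $\liminf nw_{ij}/r>0$, then also $\sup_{M'\in\mathcal N(\Ms)}\E_{M'}(T_{ij}-M'_{ij})^2\ge(1-o(1))\,w_{ij}/(pI_F)$.
\end{theorem}

\begin{corollary}[Exact minimax risk]\label{cor}
Let $\mu\ge4$ and $\lambda_0\le n^{C_1}/4$. Suppose that Assumption~\ref{ass} holds, and that the first two conditions in \eqref{eq:cond} hold with $\lambda_0$ in place of $\smin$. Over the $\mu$-incoherent rank-$r$ matrices with nonzero singular values in $[\lambda_0,n^{C_1}]$,
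\[
\inf_T\sup_{\Ms}\E\|T-\Ms\|_{\rm F}^2=\Big(\frac1{I_F}+o(1)\Big)\frac{2nr}p ,
\]
and $\hat M$ attains this value.
\end{corollary}

\section{Prior arts}\label{sec:prior}

Noiseless completion is now known to be possible from $O(\mu rn\log n)$ entries \cite{Hariri,Yan}, and nonconvex methods come within logarithmic factors of this \cite{CLY}. Under heavy-tailed noise, the main tools have been truncation \cite{Minsker,FWZ} and robust losses \cite{EvdG,Shen,WF}. Inference was developed by Chen, Fan, Ma and Yan \cite{CFMY} and by Xia and Yuan \cite{XY}. The leading term of our expansion is theirs, with $\chi(\eps)$ in place of $\eps$. Later work treats efficiency and inference in other low-rank models \cite{CHLZ,MX,LSS,HG}.

The closest result on adaptation to the noise law is due to Montanari, Ruan and Yan \cite{MRY}. For a fully observed matrix, and under regularity conditions on the density, they identify the minimax operator-norm risk in terms of $I_F$ and attain it adaptively. Entrywise score transformations also appear in the theory of spiked matrices \cite{PWBM}. These works do not treat missing entries or entrywise confidence intervals.

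Several of our ingredients have precedents.
\begin{itemize}
\item Stage 1 uses the decreasing thresholds and the combined norm of Cai, Lu and You \cite{CLY}, together with skeleton approximation \cite{GTZ} and Huber clipping \cite{WF}.
\item The chain is a Neumann series evaluated on disjoint blocks. It is related to the self-avoiding walk estimators of Ding, Hopkins and Steurer \cite{DHS}.
\item The criterion for $\hat g$ is score matching \cite{Cox,Hyv}. Taking one step along an estimated score goes back to \cite{Stone,Bickel}.
\item Evaluating a Taylor polynomial on independent estimators, as in \eqref{eq:Phi}, is the bias reduction device of Koltchinskii and Li \cite{KL}. The bias it removes here is familiar from robust regression in growing dimension \cite{Mammen}.
\item Formula \eqref{eq:phi} combines Fourier deconvolution with Richardson extrapolation, in the spirit of higher-order orthogonal scores \cite{MSZ}. What we add is that it can be calibrated on contaminated residuals at essentially no cost in bias.
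\end{itemize}

\section{Proof outline}\label{sec:outline}

We prove Theorem~\ref{thm:main}. Conditions \eqref{eq:cond} give
\begin{equation}\label{eq:small}
\nu/p\le\gamma^2,\qquad s(\nu\smin)\sqrt{n/p}\le\gamma^2\smin,\qquad\smax\le L^L/2 .
\end{equation}
By the scalar and matrix Chernoff bounds, w.h.p.\ every block $S$ satisfies
\begin{equation}\label{eq:blocks}
|S|\ge hn/2,\qquad\tfrac h2I\preceq U_S^\top U_S\preceq2hI,\qquad\tfrac h2I\preceq V_S^\top V_S\preceq2hI .
\end{equation}
Fix such blocks and consider one run. At all times,
\begin{equation}\label{eq:R}
\|U_{R^c}\|^2\le4/L,\qquad\|V_{R^c}\|^2\le4/L,\qquad\smin/2\le\sigma_r(\Ms_{RR})\le\smin .
\end{equation}
Write $\Delta=X-\Ms_{RR}$. Probabilities and expectations concerning a step are conditional on the earlier steps.

\subsection{Linearization and spectral initialization}

Clipping a residual introduces a bias that is nonlinear in $\Delta$. Without moments, raising the clipping level does not give a useful bound on this bias. The first lemma shows that \eqref{eq:phi} has the variance of a clipped residual and almost none of its bias.

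\begin{lemma}[Linearizing score]\label{lem:lin}
Suppose that $d\ge1$ and $\|\Delta\|_\infty\le d$. W.h.p.\ the function $\phi$ at scale $d$ satisfies, for a fresh $\eps\sim F$ and all $|t|\le d$,
\[
|\E\phi(\eps+t)-t|\lp\frac{|t|}{n\sqrt p},\qquad\E\phi(\eps+t)^2\lp s(d)^2+t^2 .
\]
\end{lemma}

Define $\|A\|_\sharp=\max\{\|A\|,\ \nu^{-1/2}\|A\|_{2,\infty},\ \nu^{-1/2}\|A^\top\|_{2,\infty},\ \nu^{-1}\|A\|_\infty\}$.

\begin{lemma}[Initialization]\label{lem:init}
W.h.p.\ Stage 1 ends with $\|\bar X-\Ms_{RR}\|_\sharp\le\bar\rho\le2\gamma\smin$.
\end{lemma}

\subsection{Chains and entrywise refinement}

The error of a chain is small in every fixed direction. This is much stronger than what its spectral norm would give.

\begin{lemma}[Directional error]\label{lem:chain}
Suppose that the conclusions of Lemmas~\ref{lem:lin} and~\ref{lem:init} hold, and that
\begin{equation}\label{eq:inv}
1\le d\le\max(1,\nu\bar\rho),\qquad\|\Delta\|_\infty\le d,\qquad\|\Delta\|_{2,\infty}\le2\sqrt\nu\bar\rho .
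\end{equation}
Let $\xi=\check M-\Ms_{RR}$ and $\eta=\gamma^4\min(\nu,d^2r/n)$. For all fixed $x,y$ supported on $R$,
\begin{equation}\label{eq:dir}
\E(x^\top\xi y)^2\lp\frac{d^2}p\Big(\|U^\top x\|^2\|y\|^2+\|x\|^2\|V^\top y\|^2+\eta\|x\|^2\|y\|^2\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:iso}
\E(x^\top\xi y)^2\lp d^2\|x\|^2\|y\|^2/p,\qquad\E\xi_{ab}^2\lp\gamma^2d^2 .
\end{equation}
\end{lemma}

\begin{lemma}[Entrywise error]\label{lem:sup}
W.h.p.\ the output of Stage 2 satisfies $\|\Delta\|_\infty\le\sqrt\gamma$, and it satisfies \eqref{eq:inv} with $d=1$.
\end{lemma}

\subsection{The corrected score step}

\begin{lemma}[Score estimation]\label{lem:score}
W.h.p.\ the function $g$ satisfies
\[
\|g-\chi\|_{L^2(F)}=o(1),\qquad|\E g'(\eps)-1|\lp\sqrt\gamma,\qquad\sup_z|g^{(l)}(z)|\le L^{l+2}\quad(l\ge0).
\]
If $I_F<\infty$, then also $\hat I=I_F+o(1)$. The $o(1)$ bounds are deterministic and depend only on $n$ and $F$.
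\end{lemma}

Let $\mathcal G$ be the intersection of the high-probability events so far, including that of Lemma~\ref{lem:lin} in Stage 3. It is determined before the last chains are built. The next two lemmas hold conditionally on any past in $\mathcal G$. Put
\[
Z=p^{-1}\PO\chi(E),\qquad\xi^{(u)}=\check M^{(u)}-\Ms_{RR}.
\]
The plain score $g(M-X)$ has a bias quadratic in $\Delta$, which can accumulate along a row. The products in \eqref{eq:Phi} remove it.

\begin{lemma}[Corrected residuals]\label{lem:res}
We have $\Gamma=Z_{RR}-\xi^{(1)}+N$, where, uniformly over $i\in R$ and fixed $y\in\mathbb R^R$,
\[
\E(e_i^\top Ny)^2+\E(y^\top Ne_i)^2=o(\|y\|^2/p).
\]
\end{lemma}

\begin{lemma}[Weights]\label{lem:wt}
For $i\in R$, let $\alpha=\hat P^\top e_i$ and $u_i=\|U^\top e_i\|^2+r/n$. Then
\[
\E\|U^\top(e_i-\alpha)\|^2\lp\gamma^2u_i,\qquad\E\|\alpha-UU^\top e_i\|^2=O(u_i/L).
\]
The same holds for $\beta=\hat Qe_j$, with $V$ and $v_j=\|V^\top e_j\|^2+r/n$.
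\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $(i,j)$ and consider the run that reports it. Write $\xi=\xi^{(1)}$, and let $D_{ij}$ be the error of \eqref{eq:final} before clipping. By Lemma~\ref{lem:res},
\[
D_{ij}=(e_i-\alpha)^\top\xi(e_j-\beta)-\alpha^\top\xi\beta+\alpha^\top(Z+N)e_j+e_i^\top(Z+N)\beta .
\]
Given the past, $\alpha$, $\beta$ and $(\xi,Z_{RR},N)$ are independent. Lemma~\ref{lem:wt} gives $\E\|\alpha\|^2=O(u_i)$ and $\E\|\beta\|^2=O(v_j)$.

By \eqref{eq:dir} with $d=1$, the first term has second moment $\lp\gamma^2(u_i+v_j)/p$. By \eqref{eq:iso}, the second has second moment $\lp u_iv_j/p\le2\gamma^2u_i/p$. The terms containing $N$ have second moment $o((u_i+v_j)/p)$. So does the change caused by replacing $\alpha$ and $\beta$ with the restrictions of $UU^\top e_i$ and $VV^\top e_j$ to $R$. Restoring the coordinates outside $R$ adds a term with unconditional second moment $o(w_{ij}/p)$, by \eqref{eq:R}. Therefore
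\begin{equation}\label{eq:expand}
\E\big[(D_{ij}-\Lambda_{ij})^2\mathbf 1_{\mathcal G}\big]=o\Big(\frac{w_{ij}+r/n}p\Big),\qquad\Lambda=UU^\top Z+ZVV^\top .
\end{equation}
To make the final set $R$ nonrandom in this last step, we let Stage 1 delete all of its $2L$ allotted blocks, even if it stops early.

Direct calculation gives
\[
\E\Lambda_{ij}^2=\frac{w_{ij}+2\|U^\top e_i\|^2\|V^\top e_j\|^2}{pI_F}=(1+O(\nu))\frac{w_{ij}}{pI_F}.
\]
Clipping does not increase the error. The event $\mathcal G^c$, together with the failure of \eqref{eq:blocks}, contributes $O(L^{2L}e^{-cL^2})=o(1/n)$ to the risk of an entry. This proves \eqref{eq:entry}, and summing over $(i,j)$ gives \eqref{eq:risk}.

Now let $I_F<\infty$. The variable $\Lambda_{ij}$ is a linear combination of the independent variables $Z_{ab}$, with coefficients at most $2\sqrt{\nu w_{ij}}$ in absolute value. Since $\nu/p\le\gamma^2$, its Lindeberg sum at level $t>0$ is at most
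\[
I_F\,\E\Big[\chi(\eps)^2\,\mathbf 1\big\{|\chi(\eps)|>t/(2\gamma\sqrt{I_F})\big\}\Big]\longrightarrow0 .
\]
Thus $\Lambda_{ij}$ is asymptotically normal. By \eqref{eq:expand}, so is $D_{ij}$, and clipping is inactive with probability tending to one. Lemmas~\ref{lem:score} and~\ref{lem:wt} give the consistency of $\hat I$ and $\hat w_{ij}$. This proves \eqref{eq:clt}.
\end{proof}

\section{Discussion}\label{sec:disc}

Under \eqref{eq:cond}, the noise law affects the first-order risk of matrix completion only through its Fisher information, and not knowing the law costs nothing. Several problems remain.
\begin{itemize}
\item \emph{Skewed noise with infinite variance.} This case is not covered. The difficulty is to estimate the center of the noise accurately enough from contaminated residuals.
\item \emph{The factor $s(\nu\smin)$.} Up to logarithms, it matters only when the variance is infinite and $np<(\mu r)^2$. We have not shown that it is necessary there.
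\item \emph{Finite samples.} The exponent $C_0$ is large, and the rate in the $o(1)$ terms depends on $F$. The estimator establishes what is attainable and is not intended for direct use. A version without splitting would be valuable.
\end{itemize}

\appendix

\section{Proofs for linearization and initialization}

\subsection{Proof of Lemma~\ref{lem:lin}}

In case (a) the bias is zero, and $\E(\eps+t)^2\le L+t^2$ for large $n$.

Consider case (b), and let $\varphi(\omega)=\E\cos(\omega\eps)$. Condition on the set $\Omega'$ of observed positions in $S\times S$. W.h.p.\ $|\Omega'|\ge h^2n^2p/8$. By the symmetry of $F$,
\[
\E\hat\varphi(\omega)=\varphi(\omega)\,c(\omega),\qquad\text{where }c(\omega)=\frac1{|\Omega'|}\sum_{(a,b)\in\Omega'}\cos(\omega\Delta_{ab}).
\]
Since $\omega_u\le1/(Ld)$, both $\varphi(\omega_u)$ and $c(\omega_u)$ are at least $3/4$ for large $n$. By Hoeffding's inequality, w.h.p.
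\[
|\hat\varphi(\omega_u)-\varphi(\omega_u)c(\omega_u)|\lp\frac1{n\sqrt p}\qquad\text{for all }u\le L.
\]
In particular $\hat\varphi(\omega_u)\ge1/2$. As $|a_u|\le2$, we get $|\phi(z)|\le4L\min(|z|,L^2d)$. This gives the second-moment bound.

Symmetry also gives $\E\sin(\omega(\eps+t))=\varphi(\omega)\sin(\omega t)$. Hence
\[
\Big|\E\phi(\eps+t)-\sum_ua_uG(\omega_u)\Big|\lp\frac{|t|}{n\sqrt p},\qquad\text{where }G(\omega)=\frac{\sin(\omega t)}{\omega\,c(\omega)} .
\]
The function $c$ is unknown, but $G(0)=t$ whatever it is. On the complex disc $|\omega|\le1/d$ we have $|c(\omega)-1|\le\cosh1-1$. So $G$ is even and analytic there, with $|G|\le3|t|$. By Cauchy's estimates, its Taylor polynomial of degree less than $2L$ differs from $G$ by at most $6|t|L^{-2L}$ at each $\omega_u$.

The finite difference of order $2L$ annihilates every polynomial $P$ of degree less than $2L$:
\[
\sum_{|u|\le L}(-1)^u\binom{2L}{L+u}P(u)=0 .
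\]
For even $P$, this says that $\sum_{u=1}^La_uP(u)=P(0)$. It follows that $|\sum_ua_uG(\omega_u)-t|\le12L^{1-2L}|t|\le|t|/n$. \qed

\subsection{Proof of Lemma~\ref{lem:init}}

We show by induction that $\|\Delta\|_\sharp\le\rho$. This holds initially, because $\|\Ms\|_\sharp\le\smax\le L^L$.

While the invariant holds, \eqref{eq:R} and Weyl's inequality give two implications. If $\sigma_r(X)<\rho/\gamma$, then $\rho\ge\gamma\smin/4>1$. If $\sigma_r(X)\ge\rho/\gamma$, then $\rho\le2\gamma\smin$. So the stopping rule is met within $L$ rounds, with the claimed bound on $\bar\rho$. It remains to analyze a round with $\rho\ge\gamma\smin/4$.

\paragraph{Step 1: the noise.}
The monotonicity of $s(t)$ and $s(t)/t$, together with \eqref{eq:small}, gives $s(\nu\rho)\sqrt{n/p}\le4\gamma\rho$. Put $m_{ab}=\E\phi(\eps_{ab}-\Delta_{ab})^2$. By Lemma~\ref{lem:lin}, every row sum and column sum of $(m_{ab})$ is
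\[
\lp ns(\nu\rho)^2+\nu\rho^2\lp p\gamma^2\rho^2 .
\]
Let $W=Y-\Ms$ on the entries read in this round. Its entries are independent. Since $|\psi_\tau(z)-z|\le z^2/\tau$,
\[
|\E W_{ab}|\lp\frac{m_{ab}}{p\gamma\rho}+\frac{|\Delta_{ab}|}{n\sqrt p},\qquad
|W_{ab}-\E W_{ab}|\le2\gamma\rho,\qquad\operatorname{Var}W_{ab}\le\frac{m_{ab}}p .
\]
Thus the absolute row and column sums of $\E W$ are $\lp\gamma\rho$, and so is $\|\E W\|$. By the matrix Bernstein inequality, there is a number $b_0\lp\gamma\rho$ with the following two properties. First, $\|W\|\le b_0$ w.h.p. Second, for each fixed row index $a$ and each fixed complex matrix $B$ with at most $2n$ columns, w.h.p.
\begin{equation}\label{eq:row}
\|W_{aS}B\|\le b_0\|B\|_{2,\infty}.
\end{equation}
The same holds for columns. The threshold $\lambda=\sqrt\gamma\rho$ exceeds $20b_0$.

\paragraph{Step 2: incoherence by leave-one-out.}
Write $K=\hat V\hat\Sigma^{-1}\hat U^\top$. We claim that w.h.p.
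\begin{equation}\label{eq:inc}
\|\hat U\|_{2,\infty}+\|\hat V\|_{2,\infty}\lp\sqrt\nu .
\end{equation}
Rescale so that $b_0=1$. Let $H$ and $A$ be the symmetric dilations of $W_{SS}$ and $\Ms_{SS}$. Let $B$ be an orthonormal basis of the range of $A$. By \eqref{eq:blocks}, $\|B\|_{2,\infty}\lp\sqrt\nu$.

Fix $z\in\mathbb C$ with $|z|=10$. Put $Q=(z-H)^{-1}B$ and $q=\|Q\|_{2,\infty}$. Let $H^{(a)}$ be $H$ with row and column $a$ removed, and put $Q^{(a)}=(z-H^{(a)})^{-1}B_{-a}$. The equation $(z-H)Q=B$ gives
\[
Q_{-a}=Q^{(a)}+(z-H^{(a)})^{-1}H_{-a,a}Q_a,\qquad zQ_a=B_a+H_{a,-a}Q_{-a}.
\]
When $\|H\|\le1$, the first identity shows that $\|Q_{-a}-Q^{(a)}\|\le q/9$. Hence $\|Q^{(a)}\|_{2,\infty}\le10q/9$. The matrix $Q^{(a)}$ is independent of row $a$ of $H$, so \eqref{eq:row} applies to it. The second identity then gives, w.h.p.\ for all $a$,
\[
10\|Q_a\|\le\|B\|_{2,\infty}+10q/9+q/9 .
\]
Thus $q\le\|B\|_{2,\infty}$.

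Apply this bound at $n$ equally spaced points of the circle $|z|=10$. At any other point of the circle, the resolvent is within $1/n\le\sqrt\nu$ of its value at the nearest of these points. Cauchy's integral formula now gives
\[
\|H^lB\|_{2,\infty}\lp10^l\sqrt\nu\qquad\text{uniformly in }l\ge0 .
\]
Let $\hat B$ be $\hat U$ stacked on $\hat V$ and divided by $\sqrt2$, so that $(A+H)\hat B=\hat B\hat\Sigma$. Then $\hat B-H\hat B\hat\Sigma^{-1}=A\hat B\hat\Sigma^{-1}$. This matrix has the form $BT$ with $\|T\|\le2$. Therefore $\hat B=\sum_{l\ge0}H^lBT\hat\Sigma^{-l}$. Since $\|\hat\Sigma^{-1}\|\le1/20$, claim \eqref{eq:inc} follows.

\paragraph{Step 3: the new error.}
Return to the original scale. The matrices $W_{RS}$ and $W_{SR}$ are independent of $W_{SS}$. By \eqref{eq:row} and \eqref{eq:inc}, w.h.p.\ the matrices
\[
U_1=W_{RS}\hat V/\lambda,\qquad V_1=W_{SR}^\top\hat U/\lambda
\]
have spectral norm at most $1$ and row norms $\lp\sqrt\nu$. With $\Xi$ as in Lemma~\ref{lem:pinv} below,
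\[
Y_{RS}KY_{SR}-\Ms_{RR}=
\begin{bmatrix}U_R&U_1\end{bmatrix}
\begin{bmatrix}-\Xi&\lambda U^\top\Ms K\hat U\\ \lambda\hat V^\top K\Ms V&\lambda^2\hat\Sigma^{-1}\end{bmatrix}
\begin{bmatrix}V_R&V_1\end{bmatrix}^\top .
\]
By that lemma, the middle matrix has norm $\lp\lambda$. The new error therefore has $\sharp$-norm $\lp\sqrt\gamma\rho$, and hence at most $\rho/L$. \qed

\section{Proofs for the chains}

\subsection{Proof of Lemma~\ref{lem:chain}}

\paragraph{Step 1: the matrices $K_t$.}
By \eqref{eq:blocks}, $\sigma_r(\Ms_{S_tS_t})\ge h\smin/2$. So Lemma~\ref{lem:pinv} applies with $\lambda=\bar\rho$, and $\|K_t\|\lp1/\smin$. It gives $\Ms-\Ms K_t\Ms=U\Xi_tV^\top$ with $\|\Xi_t\|\lp\gamma\smin$. Consequently,
\begin{equation}\label{eq:contract}
(I-\Ms K_t)U=U\Xi_t\Sigma^{-1},\qquad V^\top(I-K_t\Ms)=\Sigma^{-1}\Xi_tV^\top,\qquad\|\Xi_t\|\le\smin/L .
\end{equation}
The matrix $K_t\bar X_{S_tS_t}$ is the orthogonal projection onto the range of $K_t$. Its column $b$ has norm at most
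\[
\|K_t\Ms\|\,\|V^\top e_b\|+\|K_t\|\sqrt\nu\bar\rho\lp\sqrt\nu .
\]
Hence $\|K_t\|_{2,\infty}\lp\sqrt\nu/\smin$. Also $\|K_t\|_{\rm F}\lp\sqrt r/\smin$.

\paragraph{Step 2: the noise.}
The matrix $W=Y-\Ms$ has independent entries. Lemma~\ref{lem:lin} gives
\[
\operatorname{Var}W_{ab}\lp\frac{s(d)^2+\Delta_{ab}^2}p\lp\frac{d^2}p,\qquad
\|\E W\|\lp\frac{\|\Delta\|_{\rm F}}{n\sqrt p}\lp\min\Big(\frac d{\sqrt p},\frac{\gamma^2\smin}{\sqrt n}\Big).
\]
By \eqref{eq:small} and \eqref{eq:inv}, the variances in any row sum to $\lp(ns(d)^2+\nu\bar\rho^2)/p\lp\gamma^4\smin^2$. For fixed vectors $x'$ and $y'$, we obtain
\begin{equation}\label{eq:W}
\E(x'^\top Wy')^2\lp\frac{d^2}p\|x'\|^2\|y'\|^2,\qquad\E\|x'^\top WK_t\|^2\lp\eta\|x'\|^2 .
\end{equation}
For the second inequality, summing the first over the columns of $K_t$ gives the bound with $\gamma^4d^2r/n$. The bound with $\gamma^4\nu$ follows from the row sums of the variances, the bound on $\|K_t\|_{2,\infty}$, and the second bound on $\|\E W\|$.

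\paragraph{Step 3: the recursion.}
Put $x_0=x$ and
\[
x_t^\top=x_{t-1}^\top(I-YK_t)=x_{t-1}^\top(I-\Ms K_t)-\zeta_t^\top,\qquad\zeta_t^\top=x_{t-1}^\top WK_t .
\]
The vector $x_{t-1}$ depends only on the columns of $W$ in $S_1,\dots,S_{t-1}$. It is therefore independent of $WK_t$. Let $m=\max_t\|x_t\|_{L^2}$, which is finite by induction. By \eqref{eq:W} and \eqref{eq:contract},
\[
\|\zeta_t\|_{L^2}\lp\sqrt\eta\,m,\qquad\|U^\top x_t\|_{L^2}\lp\|U^\top x\|+\sqrt\eta\,m .
\]
Moreover, $\|x_t-x_{t-1}\|\le\|\Ms K_t\|\,\|U^\top x_{t-1}\|+\|\zeta_t\|$. Summing at most $L$ increments gives $\|x_t-x\|_{L^2}\lp\|U^\top x\|+\sqrt\eta\,m$. Since $\sqrt\eta\le\gamma^2$, the last term can be absorbed, and
\begin{equation}\label{eq:xt}
m\lp\|x\|,\qquad\|x_L-x\|_{L^2}\lp\|U^\top x\|+\sqrt\eta\|x\| .
\end{equation}

Define deterministic vectors by $y_L=y$ and $y_{t-1}=(I-K_t\Ms)y_t$. By \eqref{eq:contract}, $\|V^\top y_t\|\le L^{t-L}\|V^\top y\|$. We also have
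\[
x_t^\top\Ms y_t=x_{t-1}^\top\Ms y_{t-1}-x_{t-1}^\top WK_t\Ms y_t .
\]
Since $x^\top\check My=(x-x_L)^\top Yy$, telescoping yields
\[
x^\top\xi y=(x-x_L)^\top Wy+\sum_{t=1}^Lx_{t-1}^\top WK_t\Ms y_t-x^\top\Ms y_0 .
\]
In the first term, $x_L$ is independent of $Wy$, because $y$ is supported on $R$. In the sum, $\|K_t\Ms y_t\|\lp\|V^\top y\|$. The last term is at most $\smax L^{-L}\|x\|\|V^\top y\|\le\|x\|\|V^\top y\|$. Now \eqref{eq:W}, \eqref{eq:xt} and the triangle inequality in $L^2$ give \eqref{eq:dir}. The bounds \eqref{eq:iso} follow, using $\nu/p\le\gamma^2$. \qed

\subsection{Proof of Lemma~\ref{lem:sup}}

By Lemma~\ref{lem:init}, condition \eqref{eq:inv} holds at the start of Stage 2. Suppose that it holds at the start of a round. By \eqref{eq:iso} and Markov's inequality, each chain estimates a given entry to within $\sqrt\gamma d/2$ with probability at least $3/4$. The $L^2$ chains are independent. By Hoeffding's inequality, w.h.p.\ their median has this accuracy at every entry.

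Each true row lies in the ball used for the row correction. The correction therefore at most doubles the $\ell_\infty$ error, and it ensures $\|\Delta\|_{2,\infty}\le2\sqrt\nu\bar\rho$. So the new entrywise error is at most $\sqrt\gamma d$, and \eqref{eq:inv} persists. Initially $d\le L^L$, so $d=1$ after $L$ rounds. The last round gives the claim. \qed

\section{Proofs for the corrected score step}

\subsection{Proof of Lemma~\ref{lem:score}}

Consider the frequencies $\omega=u/L$ with $|u|\le2L^2$. By Lemma~\ref{lem:sup} and Hoeffding's inequality, w.h.p.\ the empirical characteristic function of the residuals differs from that of $F$ at all of them by
\[
\lp|\omega|\sqrt\gamma+\frac1{n\sqrt p}\lp\sqrt\gamma .
\]
For a function in $\mathcal T$, both its square and its derivative use only these frequencies, with coefficients whose absolute sum is at most $L^2$. Therefore
\[
\sup_{\mathcal T}J-J(\hat g)\lp\sqrt\gamma,\qquad|\hat I-\E\hat g'(\eps)|\lp\sqrt\gamma .
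\]

Fix $g_0\in C_c^\infty$, with Fourier transform $\mathcal Fg_0$. Its $2\pi L$-periodization has Fourier coefficients $(\mathcal Fg_0)(u/L)/(2\pi L)$. Since $\mathcal Fg_0$ decays rapidly, their absolute sum is bounded in $L$. So the series truncated at $|u|\le L^2$ lies in $\mathcal T$ for large $L$. This series and its derivative converge boundedly and pointwise to $g_0$ and $g_0'$. By \eqref{eq:fisher}, $\liminf\sup_{\mathcal T}J\ge I_F$.

If $I_F<\infty$, integration by parts gives
\[
\E\hat g'(\eps)=I_F\,\E[\hat g(\eps)\chi(\eps)],\qquad J(\hat g)=I_F-\|\hat g-I_F\chi\|_{L^2(F)}^2 .
\]
Thus $\hat g\to I_F\chi$ in $L^2(F)$, $\hat I\to I_F$, and $g\to\chi$. If $I_F=\infty$, then $J(\hat g)\to\infty$. This implies $\E\hat g'(\eps)\to\infty$ and $\E\hat g(\eps)^2\le2\E\hat g'(\eps)$, so $g\to0=\chi$ in $L^2(F)$.

In both cases $\hat I\ge1/L$ for large $n$. The remaining claims follow from this and from $|\hat g^{(l)}|\le L^{l+1}$. \qed

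\subsection{Proof of Lemma~\ref{lem:res}}

We treat rows. The argument for columns is identical, because \eqref{eq:iso} is symmetric in $x$ and $y$.

Suppress the entry index, and put $\Pi_{l,u}=\Delta^{l-u}\prod_{u'<u}(\Delta-\xi^{(u')})$. Telescoping gives
\[
\prod_{u\le l}(\Delta-\xi^{(u)})=\Delta^l-\sum_{u\le l}\Pi_{l,u}\,\xi^{(u)} .
\]
Substitute this in \eqref{eq:Phi}, and apply Taylor's theorem to $g$ at the point $\eps-\Delta$. The result is
\begin{equation}\label{eq:taylor}
\Phi-g(\eps)=\mathrm{rem}-\sum_{l=1}^L\sum_{u=1}^l\frac{g^{(l)}(\eps-\Delta)}{l!}\,\Pi_{l,u}\,\xi^{(u)},\qquad
|\mathrm{rem}|\le L^{L+3}\gamma^{(L+1)/2}\le n^{-3}.
\end{equation}
The chains are independent, and $\|\xi^{(u)}_{ab}\|_{L^2}\le\sqrt\gamma$ by \eqref{eq:iso}. So at every entry,
\[
\|\Pi_{l,u}\|_{L^2}\le(2\sqrt\gamma)^{l-1},\qquad\|\Phi-g(\eps)\|_{L^2}\lp\sqrt\gamma .
\]

Let $N_1=p^{-1}\PO(\Phi-g(E))+\xi^{(1)}$. Given the chains, its entries are independent. The fluctuation of $e_i^\top N_1y$ around its conditional mean therefore has second moment $\lp\gamma\|y\|^2/p$. By \eqref{eq:taylor}, the conditional mean of an entry of $N_1$ is, up to $n^{-3}$,
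\[
(1-c_1)\,\xi^{(1)}-\sum_{l=2}^L\sum_{u=1}^l\frac{c_l}{l!}\,\Pi_{l,u}\,\xi^{(u)},\qquad c_l=\E g^{(l)}(\eps-\Delta).
\]
The numbers $c_l$ depend on the entry but are deterministic. By Lemma~\ref{lem:score}, $|1-c_1|\lp\sqrt\gamma$ and $|c_l|\le L^{l+2}$.

The array $\Pi_{l,u}$ is independent of $\xi^{(u)}$. We may thus condition on it and apply \eqref{eq:iso} to the vectors $e_i$ and $(y_b(c_l\Pi_{l,u})_{ib})_b$. This gives
\[
\Big\|\sum_by_b\big(c_l\Pi_{l,u}\xi^{(u)}\big)_{ib}\Big\|_{L^2}\lp L^{l+2}(2\sqrt\gamma)^{l-1}\frac{\|y\|}{\sqrt p},
\]
uniformly in $l$ and $u$. The term $(1-c_1)\xi^{(1)}$ is handled in the same way. Summing, we obtain
\begin{equation}\label{eq:N1}
\|e_i^\top N_1y\|_{L^2}\lp\sqrt\gamma\,\|y\|/\sqrt p .
\end{equation}

Next, let $\bar g=\E g(\eps)$ and $N_2=p^{-1}\PO(g-\chi)(E)-\bar g\one$. Its entries are independent and centered. By Lemma~\ref{lem:score}, their variance is $o(1/p)$. We have
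\[
p^{-1}\PO\Phi=\bar g\one+\big(Z_{RR}-\xi^{(1)}+N_1+N_2\big).
\]
Let $\theta$ be the average entry of the matrix in parentheses. Then $N=N_1+N_2-\theta\one$.

The averages of $Z_{RR}$, $N_2$ and $\xi^{(1)}$ have $L^2$ norm $\lp1/(n\sqrt p)$; for $\xi^{(1)}$ this follows from \eqref{eq:iso}. By \eqref{eq:N1}, each row average of $N_1$ has $L^2$ norm $\lp\sqrt{\gamma/(np)}$. Hence $\|\theta\|_{L^2}=o(1/\sqrt{np})$. Since $|\mathbf 1^\top y|\le\sqrt n\|y\|$, all three parts of $N$ satisfy the claimed bound. \qed

\subsection{Proof of Lemma~\ref{lem:wt}}

Let $A=\Ms_{RR}$ and $\alpha_0=U_R(U_R^\top U_R)^{-1}U^\top e_i$. Then $U^\top(e_i-\alpha_0)=0$. By \eqref{eq:R},
\[
\|\alpha_0-UU^\top e_i\|^2=O(\|U^\top e_i\|^2/L).
\]
It therefore suffices to show that $\E\|\alpha-\alpha_0\|^2\lp\gamma^2u_i$.

Let $P_0=\bar X_{RR}K_0$ be the projection onto the leading $r$ left singular vectors of $\bar X_{RR}$. Since $e_i^\top A=\alpha_0^\top A$,
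\[
(\alpha-\alpha_0)^\top=-\alpha_0^\top(I-P_0)-\alpha_0^\top(\bar X_{RR}-A)K_0+e_i^\top(\check M'-A)K_0 .
\]
The vector $\alpha_0$ lies in the range of $A$, and $\|(I-P_0)A\|\le2\bar\rho$. Also $\|K_0\|\le4/\smin$. The first two terms therefore have norm $O(\gamma\|\alpha_0\|)$. Applying \eqref{eq:iso} to each column of $K_0$ shows that the third has second moment
\[
\lp\|K_0\|_{\rm F}^2/p\lp\gamma^4r/n .
\]
The proof for $\beta$ is the same, with rows and columns exchanged. \qed

\section{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $U_\perp$ and $V_\perp$ be orthonormal complements of $U$ and $V$. For $A,B\in\mathbb R^{(n-r)\times r}$, put
\begin{align*}
M(A,B)&=(U+U_\perp A\Sigma^{-1})\,\Sigma\,(V+V_\perp B\Sigma^{-1})^\top\\
&=\Ms+U_\perp AV^\top+UB^\top V_\perp^\top+U_\perp A\Sigma^{-1}B^\top V_\perp^\top .
\end{align*}
Let $t=L/\sqrt p$. Give the entries of $A$ and $B$ independent priors with density $t^{-1}\cos^2(\pi z/(2t))$ on $[-t,t]$. This density has Fisher information $\pi^2/t^2=o(p)$.

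By the Bernstein and Hoeffding inequalities, w.h.p.\ $\|A\|\lp\sqrt{n/p}$ and $\|U_\perp A\|_{2,\infty}\lp\sqrt{r/p}$. By \eqref{eq:small}, the matrix $U_\perp A\Sigma^{-1}$ then has norm $\lp\gamma^2$ and row norms $\lp\gamma^2\sqrt{r/n}$. The same holds for $B$. Thus $M(A,B)\in\mathcal N(\Ms)$ w.h.p.

Fix $(i,j)$, and differentiate in the direction
\[
a=\big(U_\perp^\top e_ie_j^\top V,\ V_\perp^\top e_je_i^\top U\big),\qquad\|a\|_{\rm F}^2\ge(1-\nu)w_{ij}.
\]
The prior is centered, so $\E\,\partial_aM_{ij}=\|a\|_{\rm F}^2$. The Fisher information of the data in direction $a$ is
\[
pI_F\|\partial_aM\|_{\rm F}^2\le pI_F\|a\|_{\rm F}^2\Big(1+\frac{\|A\|^2+\|B\|^2}{\smin^2}\Big).
\]
Its prior mean is at most $(1+o(1))\,pI_F\|a\|_{\rm F}^2$. The van Trees inequality now bounds the Bayes risk for entry $(i,j)$ from below by $(1-o(1))\,w_{ij}/(pI_F)$, uniformly in $(i,j)$. Summing gives the Bayes bound in Frobenius norm.

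On the support of the prior, $\|M(A,B)-\Ms\|_\infty\le n^{O(1)}$. We may clip $T-\Ms$ to such a range without increasing the loss on that support. The prior mass outside $\mathcal N(\Ms)$ then contributes at most $n^{O(1)}e^{-cL^2}=o(1/n)$ to either Bayes risk. Both claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $s(t)/t$ is nonincreasing, every matrix in the class satisfies \eqref{eq:cond}. Theorem~\ref{thm:main} gives the upper bound. The lower bound is trivial if $I_F=\infty$. Otherwise, let the columns of $U=V$ be normalized indicators of $r$ disjoint sets of size $\lfloor n/r\rfloor$, and let $\Sigma=2\lambda_0I$. The resulting matrix is $2$-incoherent, and its neighborhood $\mathcal N(\Ms)$ lies in the class. Apply Theorem~\ref{thm:lower}.
\end{proof}

\section{Technical lemmas}

\begin{lemma}\label{lem:pinv}
Let $S$ satisfy \eqref{eq:blocks}. Let $A=\Ms_{SS}$ and $\hat A=A+D$, with $\|D\|\le\lambda$. Let $K$ be the pseudo-inverse of a truncated SVD of $\hat A$ whose retained singular values are at least $\lambda$ and whose discarded ones are at most $\lambda$. Then
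\[
\|\Ms K\|\lp1,\qquad\|K\Ms\|\lp1,\qquad\Ms-\Ms K\Ms=U\Xi V^\top\quad\text{with }\|\Xi\|\lp\lambda .
\]
\end{lemma}

\begin{proof}
The matrices $K\hat A$ and $\hat AK$ are orthogonal projections, and $\|K\|\le1/\lambda$. Hence $\|KA\|\le2$ and $\|AK\|\le2$. In the identity
\[
A-AKA=(\hat A-\hat AK\hat A)-D+DK\hat A+\hat AKD-DKD,
\]
each of the five terms has norm at most $\lambda$. Put $T_1=UU_S^\dagger$ and $T_2=VV_S^\dagger$. Both have norm at most $\sqrt{2/h}$. The claims follow from
\[
\Ms K=T_1AK,\qquad K\Ms=KAT_2^\top,\qquad\Ms-\Ms K\Ms=T_1(A-AKA)T_2^\top .\qedhere
\]
\end{proof}

We have also used the following published inequalities.
\begin{itemize}
\item \emph{Matrix Bernstein} \cite[Theorem 6.1.1]{Tropp}. Let $G_k$ be independent, centered $d_1\times d_2$ complex matrices with $\|G_k\|\le b$. Suppose that $\sum_k\E G_kG_k^*$ and $\sum_k\E G_k^*G_k$ have norm at most $v$. Then
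\[
\mathbb P\Big(\Big\|\sum_kG_k\Big\|\ge t\Big)\le(d_1+d_2)\exp\Big(-\frac{t^2}{2v+2bt/3}\Big).
\]
\item \emph{Matrix Chernoff} \cite[Theorem 5.1.1]{Tropp}. Consider a sum of independent positive semidefinite $r\times r$ matrices, each of norm at most $\nu$, with total mean $hI$. Its eigenvalues lie in $[h/2,2h]$ with probability at least $1-2re^{-h/(8\nu)}$.
\item \emph{Van Trees} \cite{GL}. Consider a regular parametric model on a box, with a smooth prior vanishing on the boundary. For a smooth functional $\Psi$, a direction $a$ and any estimator $T$,
\[
\E(T-\Psi)^2\ge\frac{(\E\,\partial_a\Psi)^2}{\E\,\mathcal I_a+\mathcal J_a}.
\]
Here $\mathcal I_a$ and $\mathcal J_a$ are the Fisher informations of the model and of the prior in direction $a$, and expectations include the prior.
\end{itemize}

\end{document}
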